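\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Oriented graphs with no directed cycle of a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number and the typical structure of oriented graphs on $n$ vertices with no directed $k$-cycle. We show that, for almost all of them, the least number of edges whose deletion leaves an acyclic graph is $\Theta(n)$, and that the same is true for digraphs when $k$ is even. This proves a conjecture of K\"uhn, Osthus, Townsend and Zhao that grew out of a problem of Cherlin. Their bounds were $\Omega(n/\ln n)$ and $o(n^2)$. For digraphs and odd $k$, we answer a question of the same authors by showing that $o(n^2)$ deletions typically suffice. In every case, the graphs with no directed $k$-cycle outnumber the acyclic ones by a factor $e^{\Theta(n)}$.
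\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a family defined by a forbidden substructure, one would like to know how many members it has and what most of them look like. The model answer is the theorem of Erd\H{o}s, Kleitman and Rothschild \cite{EKR} that almost every triangle-free graph is bipartite, which was extended to all cliques in \cite{KPR}. Many later results of this kind rest on the container method of Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}. A survey is given in \cite{BMSsurvey}.

For colored structures, containers take the form of \emph{templates}, which assign to each element a \emph{palette} of permitted colors \cite{FOU}. Templates have been used for Gallai colorings \cite{BL} and for colorings of integers and grids \cite{CJLWZ,LW}. In particular, Li, Broersma and Wang \cite{LBW} proved that almost all $r$-colorings of $[n]=\{1,\ldots,n\}$ without a rainbow 3-term arithmetic progression use only two colors. They cover the colorings by few templates and show that the templates that matter have one dominant palette of size two. They then observe that a single integer colored outside this palette constrains linearly many others, and that this loss outweighs the number of ways to choose the exceptional integers.

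Here we study directed cycles, and one step of our argument uses a count like this last one. A \emph{digraph} has no loops and at most one edge in each direction between two vertices. It is an \emph{oriented graph} if no two vertices are joined in both directions. Thus oriented graphs and digraphs are colorings of the pairs of vertices with three and four colors, respectively. Let $C_k$ be the directed cycle of length $k$, and let $\cO_k(n)$ and $\cD_k(n)$ be the sets of $C_k$-free oriented graphs and of $C_k$-free digraphs on $[n]$. Given an ordering of the vertices, an edge is \emph{backward} if its head precedes its tail. We write $\beta(G)$ for the minimum number of backward edges over all orderings of $V(G)$. Equivalently, $\beta(G)$ is the least number of edges whose deletion makes $G$ acyclic. An ordering attaining the minimum is called \emph{transitive-optimal}.

In his memoir on homogeneous directed graphs, Cherlin \cite{Che} conjectured that almost all $C_3$-free oriented graphs are acyclic. K\"uhn, Osthus, Townsend and Zhao showed that this is false, but approximately true.

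\begin{theorem}\label{th:KOTZ} {\normalfont (\cite{KOTZ})}
For every $k\geq 3$ there is $c>0$ such that, for every $\eta>0$, almost all $G\in\cO_k(n)$ satisfy $cn/\ln n\leq\beta(G)\leq\eta n^2$. The same holds for $\cD_k(n)$ if $k$ is even.
\end{theorem}

They proposed the following correction of Cherlin's conjecture.

\begin{conjecture}\label{conj} {\normalfont (\cite{KOTZ})}
For every $k\geq3$, almost all $G\in\cO_k(n)$ satisfy $\beta(G)=\Theta(n)$. The same holds for $\cD_k(n)$ if $k$ is even.
\end{conjecture}

If $k$ is odd, then the $4^{\lfloor n^2/4\rfloor}$ bipartite digraphs on a balanced bipartition are all $C_k$-free, and they compete with the acyclic digraphs. For this case it was asked in \cite{KOTZ} whether almost all $G\in\cD_k(n)$ satisfy $\beta(G)=o(n^2)$. The method of \cite{KOTZ} also shows that $\cO_k(n)$ and $\cD_k(n)$ have size $2^{\binom n2+o(n^2)}$. We are not aware of any later improvement of the bounds on $\beta$.

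Let $a(n)$ be the number of acyclic digraphs on $[n]$. An acyclic digraph with a Hamilton path has exactly one ordering without backward edges. Counting these digraphs gives
\begin{equation}\label{eq:dag}
|\cD_k(n)|\geq|\cO_k(n)|\geq a(n)\geq n!\,2^{\binom n2-n}.
\end{equation}
Our main result, proved in Section~\ref{sec:upper}, supplies the upper bounds.

\begin{theorem}\label{th:upper}
For every $k\geq3$ there is $C>0$ such that the following hold for all $n\geq2$.
\begin{itemize}
\item[{\rm (i)}] $|\cD_k(n)|\leq e^{Cn}a(n)$.
\item[{\rm (ii)}] At most $e^{-n}a(n)$ members $G$ of $\cO_k(n)$ have $\beta(G)>Cn$. The same holds for $\cD_k(n)$ if $k$ is even.
\item[{\rm (iii)}] If $k$ is odd, then at most $e^{-n}a(n)$ members $G$ of $\cD_k(n)$ have $\beta(G)>Cn^2/(\ln n)^2$.
\end{itemize}
\end{theorem}

In the other direction, we remove the logarithm from Theorem~\ref{th:KOTZ}.

\begin{theorem}\label{th:lower}
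For every $k\geq3$ there is $c>0$ such that, for all large $n$, we have $|\cO_k(n)|\geq e^{cn}a(n)$, and at most $e^{-cn}|\cO_k(n)|$ members $G$ of $\cD_k(n)$ have $\beta(G)\leq cn$.
\end{theorem}

Together with (\ref{eq:dag}), these two theorems give the following.

\begin{corollary}\label{co:main}
Conjecture~\ref{conj} is true, and the proportion of exceptions is exponentially small. For odd $k$, almost all $G\in\cD_k(n)$ satisfy $\beta(G)=o(n^2)$. For every $k\geq 3$, both $|\cO_k(n)|$ and $|\cD_k(n)|$ are equal to $e^{\Theta(n)}a(n)$.
\end{corollary}

We do not determine the typical order of $\beta$ in $\cD_k(n)$ for odd $k$, a case that is not part of Conjecture~\ref{conj}.

In our setting the dominant palette is \{no edge, forward edge\}, and the exceptional elements are the backward edges. One difference from \cite{LBW} is that a backward edge imposes a number of constraints that is linear only in its \emph{length}. Short backward edges are therefore common, and an error term coming from one global family of templates cannot be recovered. We use templates only on the $O(d)$ vertices of smallest in-degree, where $d$ is the minimum in-degree. At this scale the regularity lemma provides enough precision. We then delete a few of these vertices and repeat. Counting by deleting vertices goes back to Kleitman and Rothschild \cite{KR}, and the use of vertices of least degree to Kleitman and Winston \cite{KW}.

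Section~\ref{sec:pre} contains our tools and a bound on the number of ways to add one vertex. Theorem~\ref{th:upper} is proved in Section~\ref{sec:upper}, and Theorem~\ref{th:lower} in Section~\ref{sec:lower}.

\section{Notation and preliminaries}
\label{sec:pre}

The integer $k\geq3$ is fixed throughout. Paths and cycles are directed, and $d^-_H(v)$ is the in-degree of $v$ in $H$. For real $s\geq 0$, put
$$I_s(H)=\{v\in V(H)\colon\, d^-_H(v)\leq s\}.$$
For every $W\subseteq V(G)$ we have
\begin{equation}\label{eq:shift}
I_s(G)\setminus W\subseteq I_s(G-W)\subseteq I_{s+|W|}(G).
\end{equation}
Let $\binom N{\leq t}$ be the number of subsets of size at most $t$ of a set of size $\lfloor N\rfloor$. For $0<y\leq1$,
\begin{equation}\label{eq:binom}
\binom N{\leq t}\leq y^{-t}(1+y)^N\leq y^{-t}e^{yN}.
\end{equation}
In particular, $\binom N{\leq t}\leq(eN/t)^t$ for $0<t\leq N$. We write $x\ll y$ to mean that $x$ is sufficiently small in terms of $y$ and $k$.

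The \emph{density} of an ordered pair $(X,Y)$ of disjoint vertex sets is the number of edges from $X$ to $Y$ divided by $|X||Y|$. The pair is \emph{$\eps$-regular} if its density differs by less than $\eps$ from that of $(X',Y')$ whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|\geq\eps|X|$ and $|Y'|\geq\eps|Y|$. We need the degree form of the regularity lemma of Alon and Shapira.

\begin{theorem}\label{th:reg} {\normalfont (Directed regularity lemma, \cite{AS}; see \cite{KKO} for this form)}
For every $0<\eps<1$ there are $M$ and $N_0$ with the following property. For every $p\in[0,1]$, every digraph $G$ on $N\geq N_0$ vertices has a vertex partition $V_0,V_1,\ldots,V_m$ and a spanning subdigraph $G'$ such that
\begin{itemize}
\item[{\rm (i)}] $1/\eps\leq m\leq M$, $|V_0|\leq\eps N$ and $|V_1|=\cdots=|V_m|$;
\item[{\rm (ii)}] each vertex loses at most $(p+\eps)N$ in-neighbors and at most $(p+\eps)N$ out-neighbors in passing from $G$ to $G'$;
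\item[{\rm (iii)}] for all distinct $i,j\in[m]$, the set $V_i$ spans no edge of $G'$, and in $G'$ the pair $(V_i,V_j)$ is $\eps$-regular with density $0$ or at least $p$.
\end{itemize}
\end{theorem}

The sets $V_1,\ldots,V_m$ are the \emph{clusters}. The \emph{reduced digraph} has the clusters as vertices, with $X\to Y$ if $(X,Y)$ has density at least $p$ in $G'$. By the standard embedding lemma \cite{KS}, if $\eps\ll p$, $N$ is large and the reduced digraph contains $C_k$, then so does $G$.

We also use Finner's generalization of H\"older's inequality, applied to indicator functions.

\begin{theorem}\label{th:finner} {\normalfont (Finner's inequality, \cite{Fin})}
Let $E_1,\ldots,E_r$ be events in a finite product probability space, where $E_i$ depends only on the coordinates in $S_i$. If $x_1,\ldots,x_r>0$ satisfy $\sum_{i\colon j\in S_i}x_i\leq1$ for every coordinate $j$, then $\mathbb{P}(E_1\cap\cdots\cap E_r)\leq\prod_{i=1}^r\mathbb{P}(E_i)^{x_i}$.
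\end{theorem}

\begin{definition}\label{de:link} {\normalfont (Link, height, thin digraph, template)}
{\rm Let $H$ be a $C_k$-free digraph.
\begin{itemize}
\item[(1)] A \emph{link} over $H$ is a pair $(P,Q)$ of subsets of $V(H)$ such that adding a new vertex with in-neighborhood $P$ and out-neighborhood $Q$ creates no $C_k$. Its \emph{height} is $\max_{z\in P}d^-_H(z)$, or $0$ if $P=\emptyset$.
\item[(2)] $H$ is \emph{$(\lambda,s_0)$-thin} if $|I_s(H)|\leq\lambda s$ for all real $s\geq s_0$.
\item[(3)] A \emph{template} on $U\subseteq V(H)$ is a pair $(U^-,U^+)$ of disjoint subsets of $U$. Its \emph{size} is $|U^-|+|U^+|$. A vertex $x$ \emph{fits} it \emph{with error $t$} if all in-neighbors of $x$ lie in $U$, at most $t$ of them lie outside $U^-$, and at most $t$ out-neighbors of $x$ lie in $U\setminus U^+$.
\end{itemize}}
\end{definition}

So a template offers the pair $xy$ a palette of two colors if $y\in U^-\cup U^+$, and only the color ``no edge'' for the other $y\in U$. The next lemma resembles the principle from \cite{LBW} that one exceptional element has a linear cost.

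\begin{lemma}\label{le:link}
Let $\lambda\geq k$, $s_0\geq1$ and $\gamma=(4\lambda)^{-k}$, and let $H$ be a $(\lambda,s_0)$-thin $C_k$-free digraph.
\begin{itemize}
\item[{\rm (i)}] There is a set of at most $\lambda s_0/\gamma$ vertices that contains $P$ for every link $(P,Q)$ of height less than $s_0/\gamma$.
\item[{\rm (ii)}] For $s\geq s_0/\gamma$ and $t\geq0$, at most $(4\lambda/\gamma)^te^{-\gamma s/4}2^{|V(H)|}$ links $(P,Q)$ have height $s$ and $|P|\leq t$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $I_{s_0/\gamma}(H)$. For (ii), fix $P$ and a vertex $z_0\in P$ of in-degree $s$. Put $r_j=s(4\lambda)^{-j}$, so that $r_j\geq\max\{s_0,4k\}$ for $j\leq k-3$. We construct a path $z_{k-3}\to\cdots\to z_0$ with $d^-_H(z_j)\geq r_j$. Suppose that $z_j$ has been chosen and $j<k-3$. At most $r_j/4$ in-neighbors of $z_j$ lie in $I_{r_{j+1}}(H)$, and at most $k\leq r_j/4$ lie on the path. Any other in-neighbor can serve as $z_{j+1}$.

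The vertex $z_{k-3}$ has at least $r_{k-3}-k\geq\gamma s$ in-neighbors off the path. Each of them starts a path of length $k-2$ to $z_0$, so none of them belongs to $Q$. Hence there are at most $2^{|V(H)|-\gamma s}$ choices for $Q$. Since $P\subseteq I_s(H)$, inequality (\ref{eq:binom}) with $y=\gamma/(4\lambda)$ shows that there are at most $(4\lambda/\gamma)^te^{\gamma s/4}$ choices for $P$. As $2^{-\gamma s}\leq e^{-\gamma s/2}$, the bound follows.
\end{proof}

\begin{definition}\label{de:pair} {\normalfont (Two-way pair)}
{\rm Disjoint vertex sets $A,B$ of the same size $h$ form a \emph{two-way pair} with parameters $\eps,p$ if
\begin{itemize}
\item[(1)] each vertex of $A\cup B$ has at least $ph/2$ in-neighbors and at least $ph/2$ out-neighbors on the other side;
\item[(2)] any $A'\subseteq A$ and $B'\subseteq B$ of size at least $2\eps h$ are joined by an edge from $A'$ to $B'$ and by an edge from $B'$ to $A'$.
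\end{itemize}}
\end{definition}

\section{Proof of Theorem~\ref{th:upper}}
\label{sec:upper}

Let $\cF$ be either the class of $C_k$-free oriented graphs or the class of $C_k$-free digraphs, and let $\cF(n)$ consist of its members on $[n]$. Put $q=3$ in the first case and $q=4$ in the second. Define
$$g(x)=\begin{cases}\frac13\sqrt x\,\ln(e^2+x)&\text{if $q=4$ and $k$ is odd,}\\ x&\text{otherwise.}\end{cases}$$
The function $g$ is increasing and $g(x)/x$ is nonincreasing. Hence $g$ is subadditive, and $g(x)\leq x$ for all integers $x\geq0$.

Choose an integer $L\geq\max\{k,8\}$ with $L^{4k+7}\leq2^{L/2}$, and put
$$\lambda=2L,\qquad\gamma=(8L)^{-k},\qquad K=\left\lceil\frac8\gamma\ln\frac{4e\lambda}\gamma\right\rceil,\qquad R=4LK^4.$$
Choose $0<\eps\ll p\ll\mu\ll1/(LR)$. Let $M$ be given by Theorem~\ref{th:reg}, and put $\alpha=\eps/(2M)$. Finally, choose $d_0$ large and $\delta\in(0,1)$ small in terms of all these constants. Every constant depends only on $k$, and two-way pairs always have parameters $\eps,p$.

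Our first task is to count two-way pairs and the links over them.

\begin{proposition}\label{prop:pair}
Let $A,B$ be disjoint sets of size $h$, where $h$ is large in terms of $k,\eps,p$. Let $\mathcal{P}$ be the set of members of $\cF$ on $A\cup B$ in which $A,B$ form a two-way pair. If $k$ is even, then $\mathcal{P}=\emptyset$. If $k$ is odd, then $|\mathcal{P}|\leq2q^{h^2}$, and there are at most $9\cdot4^h$ links over each member of $\mathcal{P}$.
\end{proposition}

\begin{proof}
Let $x,y$ be distinct vertices of a two-way pair and let $3\leq\ell\leq k$. Suppose that $\ell$ is even if $x,y$ are on the same side, and odd otherwise. We claim that there is a path of length $\ell$ from $x$ to $y$. Build greedily a path of length $\ell-3$ from $x$ that alternates between the sides and avoids $y$. Its last vertex $x'$ is on the side opposite to $y$. There are at least $ph/2-k\geq2\eps h$ unused out-neighbors of $x'$ on the side of $y$, and at least as many unused in-neighbors of $y$ on the side of $x'$. An edge from the first set to the second completes the path.

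If $k$ is even, then the claim with $\ell=k-1$ extends any edge between the sides to a $C_k$. So $\mathcal{P}=\emptyset$.

Let $k$ be odd. A link $(P,Q)$ is determined by the pairs $(Q\cap A,P\cap B)$ and $(Q\cap B,P\cap A)$. By symmetry, the bound on links follows once we show that the first pair has at most $3\cdot2^h$ values. At most $2\cdot2^h$ of these values have an empty component.

If $k\geq5$, then the claim with $\ell=k-2$ shows that one component must be empty. The claim with $\ell=k-1$ shows that neither side spans an edge, so $|\mathcal{P}|\leq q^{h^2}$.

Now let $k=3$. There is no edge from $Q\cap A$ to $P\cap B$. If both sets are nonempty, then one of them has fewer than $2\eps h$ elements, and once it is chosen, at least $ph/2$ vertices are excluded from the other. This gives at most $2\binom h{\leq2\eps h}2^{h-ph/2}\leq2^h$ further values, as required.

It remains to bound $|\mathcal{P}|$ for $k=3$. There is no edge from an out-neighbor of a vertex to one of its in-neighbors. By Definition~\ref{de:pair}, each vertex therefore has fewer than $2\eps h$ in-neighbors and fewer than $2\eps h$ out-neighbors on its own side. Let $t$ be the largest size of a matching contained in one side. Then at most $4t$ vertices cover all edges inside the sides, so these edges can be chosen in at most $\big(2h\binom h{\leq2\eps h}^2\big)^{4t}$ ways. Having chosen them, fix a matching of size $t$ in one side. For each matching edge $x\to y$ and each vertex $z$ on the other side, we cannot have both $y\to z$ and $z\to x$. This excludes at least one ninth of the $q^2$ colorings of the pairs $xz$ and $yz$, and these $th$ constraints involve disjoint sets of pairs. Hence
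$$|\mathcal{P}|\leq q^{h^2}\sum_{t\geq0}\left((2h)^4\binom h{\leq2\eps h}^8\left(\frac89\right)^h\right)^t\leq2q^{h^2}.\qedhere$$
\end{proof}

\begin{lemma}\label{le:stability} {\normalfont (Stability)}
Let $G$ be an $(L,1)$-thin $C_k$-free digraph with minimum in-degree $d>d_0$. Suppose that $d^-_G(z)\leq Kd^-_G(x)$ for every edge $z\to x$. Put $U=I_{Rd}(G)$ and $N=|U|$. Then there is a set $W\subseteq U$ with $|W|\geq\alpha d$ such that one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $W$ is the vertex set of a two-way pair;
\item[{\rm (ii)}] $|W|\leq\eps N$, and there is a template on $U$ of size at most $(1-\mu)N$ that every vertex of $W$ fits with error $2pN$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $I_s=I_s(G)$. All in-neighbors of vertices in $I_s$ lie in $I_{Ks}$. In particular, $|I_{Kd}|\geq d$, and so $d\leq N\leq LRd$. Apply Theorem~\ref{th:reg} to $G[U]$. Let $\Gamma$ be the reduced digraph, with $m$ clusters of size $u$. Then $N/(2M)\leq u\leq\eps N$, and $\Gamma$ is $C_k$-free.

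Suppose first that two clusters are joined in both directions in $\Gamma$. In each of them, at most $2\eps u$ vertices have fewer than $(p-\eps)u$ in-neighbors or fewer than $(p-\eps)u$ out-neighbors in the other. Choose $\lceil(1-2\eps)u\rceil$ of the remaining vertices from each cluster. These two sets form a two-way pair, and (i) holds. From now on we assume that $\Gamma$ is an oriented graph.

For a cluster $X$, let $X^-$ and $X^+$ be the unions of its in-neighbors and of its out-neighbors in $\Gamma$. Put $T=4LK^2d$, so that $U=I_{K^2T}$. We use two facts.
\begin{itemize}
\item[(a)] Every $x\in X\cap I_{KT}$ fits $(X^-,X^+)$ with error $2pN$. In particular, $d^-_G(x)\leq|X^-|+d/2$.
\item[(b)] If $|X\cap I_s|\geq\eps u$ and $Y\to X$ in $\Gamma$, then $|Y\cap I_{Ks}|>(1-\eps)u$.
\end{itemize}
Fact (a) follows from Theorem~\ref{th:reg}, since all in-neighbors of $x$ lie in $U$ and $(p+2\eps)N\leq2pN\leq d/2$. Fact (b) follows from regularity, since there is no edge from $Y\setminus I_{Ks}$ to $X\cap I_s$.

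Call a cluster \emph{low} if it has at least $\eps u$ vertices in $I_T$. As $|I_{Kd}|\geq d>2\eps N$, some cluster $X_0$ has at least $\eps u$ vertices in $I_{Kd}$. This cluster is low, and (b) gives $|X_0^-|\leq2|I_{K^2d}|\leq T/2$. Let $X$ be a low cluster with $|X^-|$ minimum. By (a) and the choice of $X$, we have $d/2\leq|X^-|\leq T/2$. Let $S$ be the set of in-neighbors of $X$ in $\Gamma$. Then
$$|S|\geq\frac d{2u}\geq\frac m{2LR}.$$
By (b), each $Y\in S$ has at least $\eps u$ vertices in $I_{KT}$. If $|Y^-|<|X^-|$, then by (a) these vertices lie in $I_T$. This would make $Y$ low, contrary to the choice of $X$. So every member of $S$ has in-degree at least $|S|$ in $\Gamma$.

We claim that some member of $S\cup\{X\}$ is nonadjacent in $\Gamma$ to more than $\mu m$ other clusters. Suppose not. At least $|S|^2$ edges of $\Gamma$ have their head in $S$. Of these, at most $|S|^2/2$ have their tail in $S$, none has tail $X$, and at most $\mu m|S|\leq|S|^2/4$ have a tail nonadjacent to $X$. Hence some out-neighbor $Y$ of $X$ has at least
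$$\frac{|S|^2}{4m}\geq\frac m{16L^2R^2}>k(\mu m+1)$$
out-neighbors in $S$. Among them we can greedily choose $k-2$ pairwise adjacent clusters. They induce a tournament, which has a Hamilton path $Z_1\to\cdots\to Z_{k-2}$. Now $X\to Y\to Z_1\to\cdots\to Z_{k-2}\to X$ is a $C_k$ in $\Gamma$, a contradiction.

Let $Z$ be a cluster given by the claim, and let $W$ consist of $\lceil\eps u\rceil$ vertices of $Z\cap I_{KT}$. Then $\alpha d\leq|W|\leq\eps N$, and by (a) the template $(Z^-,Z^+)$ satisfies (ii).
\end{proof}

\begin{lemma}\label{le:counting}
There is a constant $C_0$ such that, for every $n\geq1$, we can assign to each $G\in\cF(n)$ a nonempty set $W(G)\subseteq[n]$ with the following property. Put $b(G)=\sum_{x\in W(G)}d^-_G(x)$. For every $W\subseteq[n]$ of size $w\geq1$ and every $H\in\cF$ on $[n]\setminus W$,
\begin{equation}\label{eq:count}
\sum_{G\colon\,W(G)=W,\ G-W=H}e^{\delta g(b(G))}\leq C_0^w\,w!\,2^{\binom w2+w(n-w)}.
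\end{equation}
\end{lemma}

\begin{proof}
We define $W(G)$ in three cases. It suffices to prove (\ref{eq:count}) for each case separately, with $W$ and $H$ fixed. We call $e^{\delta g(b(G))}$ the \emph{weight} of $G$. It is at most $e^{\delta b(G)}$.

\medskip\noindent\textbf{Case 1.} $G$ is not $(L,1)$-thin.

Let $t$ be the largest positive integer with $|I_t(G)|>Lt$, and let $W(G)$ consist of $w=Lt$ vertices of $I_t(G)$. Note that $w$ determines $t$. For $s\geq w$, the maximality of $t$ and (\ref{eq:shift}) give $|I_s(H)|\leq L(s+w)\leq\lambda s$. So $H$ is $(\lambda,w)$-thin.

Each $x\in W$ has a link $(P,Q)$ over $H$ with $|P|\leq t$. We have $1/\gamma\leq L^{2k}$ and $\sum_{s\geq0}e^{-\gamma s/4}\leq8/\gamma$. By Lemma~\ref{le:link}, the number of such links is at most
$$\left(\left(\frac{e\lambda L}\gamma\right)^t+\frac8\gamma\left(\frac{4\lambda}\gamma\right)^t\right)2^{n-w}\leq L^{(4k+4)t}2^{n-w}.$$
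The in-neighbors of $x$ inside $W$ can be chosen in at most $(eL)^t\leq L^{2t}$ ways. These data for all $x\in W$ determine $G$, and the weight of $G$ is at most $e^{tw}\leq L^{tw}$. By the choice of $L$, the total weight is at most
$$\left(L^{(4k+7)t}2^{n-w}\right)^w\leq2^{w^2/2+w(n-w)}=2^{w/2}\,2^{\binom w2+w(n-w)}.$$

\medskip\noindent\textbf{Case 2.} $G$ is $(L,1)$-thin, and some vertex $x$ has $d^-_G(x)\leq d_0$ or has an in-neighbor $z$ with $d^-_G(z)>Kd^-_G(x)$.

Let $W(G)=\{x\}$. By (\ref{eq:shift}), $H$ is $(\lambda,1)$-thin. Let $(P,Q)$ be the link of $x$ and let $s$ be its height. Either $|P|\leq d_0$ or $s\geq K|P|$, so $|P|\leq d_0+s/K$. The weight of $G$ is at most $e^{|P|}$. By Lemma~\ref{le:link} and the choice of $K$, the total weight is at most $2^{n-1}$ times
$$(1+e)^{\lambda/\gamma}+\sum_{s\geq1/\gamma}\left(\frac{4e\lambda}\gamma\right)^{d_0+s/K}e^{-\gamma s/4}\leq(1+e)^{\lambda/\gamma}+\left(\frac{4e\lambda}\gamma\right)^{d_0}\sum_{s\geq0}e^{-\gamma s/8},$$
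which is a constant.

\medskip\noindent\textbf{Case 3.} Neither of the previous cases applies.

Then $G$ satisfies the hypotheses of Lemma~\ref{le:stability}, and we let $W(G)$ be the set provided by that lemma. Since $d\leq w/\alpha$, there are $O(w)$ possible values of $d$. Fix one, and put $Y=I_{KRd}(H)$. This set is determined by $H$ and $d$. By (\ref{eq:shift}), it contains $U\setminus W$ and all in-neighbors of $W$ outside $W$, and
$$|Y|\leq L(KRd+w)=O(w).$$

First consider outcome (ii) of Lemma~\ref{le:stability}. The sets $U,U^-,U^+$ are subsets of $Y\cup W$, so they can be chosen in $e^{O(w)}$ ways. Given these sets, the in-neighborhood and out-neighborhood of a vertex of $W$ can be chosen in at most
$$2^{(1-\mu)N}\binom N{\leq2pN}^2\,2^{n-N}\leq2^{n-\mu N/2}$$
ways. We have $b(G)\leq wN$ and $w\leq\eps N$, where $\eps,\delta\ll\mu$. So the total weight is at most
$$e^{O(w)}\left(e^{\delta N}2^{n-\mu N/2}\right)^w\leq e^{O(w)}2^{w(n-w)}.$$

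Now consider outcome (i), and write $w=2h$. As $w\geq\alpha d_0$, Proposition~\ref{prop:pair} applies, and $k$ is odd. There are at most $2^w$ choices for the two sides, and then at most $2q^{h^2}$ choices for $G[W]$. Each vertex of $Y$ has at most $9\cdot2^w$ possible links over $G[W]$. Each vertex of $H$ outside $Y$ sends no edge to $W$, so it has at most $2^w$ possible links. The number of digraphs $G$ is therefore at most $e^{O(w)}q^{h^2}2^{w(n-w)}$.

For their weights, note that $b(G)\leq Rdw\leq Rw^2/\alpha$. If $q=3$, then the weight is at most $(4/3)^{h^2}$, because $\delta$ is small. If $q=4$, then $g(b(G))=O(w\ln w)$ with an implied constant depending only on $R/\alpha$, so the weight is at most $w^w\leq e^ww!$. In both cases the total weight is at most $e^{O(w)}w!\,4^{h^2}2^{w(n-w)}$. Since $4^{h^2}=2^{\binom w2+h}$, we obtain (\ref{eq:count}).
\end{proof}

The theorem follows by iterating Lemma~\ref{le:counting}.

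\begin{proof}[Proof of Theorem~\ref{th:upper}]
Put $\Phi(0)=1$ and
$$\Phi(n)=\frac1{n!\,2^{\binom n2}}\sum_{G\in\cF(n)}e^{\delta g(\beta(G))}.$$
Placing $W(G)$ in front of a transitive-optimal ordering of $G-W(G)$ shows that $\beta(G)\leq\beta(G-W(G))+b(G)$. Recall that $g$ is increasing and subadditive. Summing (\ref{eq:count}) over all $H$ and over the $\binom nw$ sets $W$ of each size gives
$$\Phi(n)\leq\sum_{w=1}^nC_0^w\,\Phi(n-w).$$
By induction, $\Phi(n)\leq(2C_0)^n$. With (\ref{eq:dag}), this yields
\begin{equation}\label{eq:moment}
\sum_{G\in\cF(n)}e^{\delta g(\beta(G))}\leq(4C_0)^na(n).
\end{equation}
Part (i) is immediate. Put $C_1=(1+\ln(4C_0))/\delta$. By (\ref{eq:moment}), at most $e^{-n}a(n)$ members of $\cF(n)$ have $g(\beta(G))\geq C_1n$. When $g(x)=x$, this is (ii). In the remaining case, suppose that $\beta(G)>Cn^2/(\ln n)^2$ with $C\geq\max\{1,9C_1^2\}$. Then $\beta(G)>n$, so $g(\beta(G))\geq\sqrt C\,n/3\geq C_1n$. This proves (iii).
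\end{proof}

\section{Digraphs with few backward edges}
\label{sec:lower}

Theorem~\ref{th:lower} rests on two lemmas. The first shows that backward edges have a cost linear in their total length, even when they overlap. In a fixed ordering, the \emph{length} of an edge is the difference between the positions of its ends. Put $\rho=2^{1-k}/(14k^2)$.

\begin{lemma}\label{le:length}
Order $[n]$ in the usual way, and let $\cM$ be a matching of backward edges with total length $\Lambda$. Let $D$ contain each forward edge independently with probability $1/2$. Then $D\cup\cM$ is $C_k$-free with probability at most $e^{n-\rho\Lambda}$.
\end{lemma}

\begin{proof}
For an edge $f=(v\to u)$ of $\cM$, put $\ell_f=\lfloor(v-u)/(2k)\rfloor$. If $\ell_f\geq1$, consider the $\ell_f^{k-2}$ forward paths $u\to x_1\to\cdots\to x_{k-2}\to v$ with
$$u+(2j-1)\ell_f<x_j\leq u+2j\ell_f\qquad(1\leq j\leq k-2).$$
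Give each of them the weight $\theta\ell_f^{3-k}$, where $\theta=1/(7k)$. If $D\cup\cM$ is $C_k$-free, then $D$ contains none of these paths.

We bound the total weight of the paths through a fixed edge $x\to y$. Since $\cM$ is a matching, the paths that begin with this edge have total weight at most $\theta$, and so do those that end with it. Suppose that it is an inner edge of a path associated with $f$, and put $r=y-x$. Then $r/3<\ell_f<r$, and $f$ contributes $\theta/\ell_f<3\theta/r$. The length of $f$ is less than $2kr$, so the head of $f$ is one of the $2kr$ vertices preceding $x$. Hence at most $2kr$ edges $f$ contribute, and the total weight through $x\to y$ is at most $(6k+2)\theta\leq1$.

The sum of all weights is $\theta\sum_f\ell_f\geq\theta(\Lambda/(2k)-n)$. Each path is absent from $D$ with probability $1-2^{1-k}$. By Theorem~\ref{th:finner}, all of them are absent with probability at most $\exp\big(-2^{1-k}\theta(\Lambda/(2k)-n)\big)\leq e^{n-\rho\Lambda}$.
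\end{proof}

\begin{lemma}\label{le:few}
For every $0<\eta<1$ there is $c>0$ such that, for all large $n$, at most $e^{\eta n}a(n)$ members $G$ of $\cD_k(n)$ have $\beta(G)\leq cn$.
\end{lemma}

\begin{proof}
Choose $0<y\leq\rho/10$ with $y(1+50/\rho)\leq\eta/3$, and then $c>0$ with $y^{-3c}\leq e^{\eta/3}$.

Consider a set $F$ of backward edges in a fixed ordering. Build a matching $\cM\subseteq F$ greedily, scanning $F$ in order of nonincreasing length and breaking ties lexicographically. Let $\Lambda(F)$ be its total length. Every edge of $F$ meets an edge of $\cM$ that is at least as long. So $F$ lies in a set of at most $4\Lambda(F)$ backward edges determined by $\cM$. In turn, $\cM$ is determined by its set of heads and by the partial sums of its lengths, taken in the order of the heads. By (\ref{eq:binom}), the number of sets $F$ with $|F|\leq cn$ and $\Lambda(F)=\Lambda$ is at most
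\begin{equation}\label{eq:F}
\binom n{\leq cn}\binom\Lambda{\leq cn}\binom{4\Lambda}{\leq cn}\leq e^{\eta n/3+y(n+5\Lambda)}.
\end{equation}

For each acyclic digraph $D$ on $[n]$, fix an ordering $\tau(D)$ without backward edges. Let $G\in\cD_k(n)$ satisfy $\beta(G)\leq cn$. Write $G=D\cup F$ with $D$ acyclic and $|F|=\beta(G)$. Every edge of $F$ is backward in $\tau(D)$, since otherwise $G$ would have fewer than $\beta(G)$ backward edges in this ordering. We measure $\Lambda(F)$ in $\tau(D)$.

If $\Lambda(F)\leq10n/\rho$, we choose $D$ and then $F$. By (\ref{eq:F}), this accounts for at most
$$(10n/\rho+1)\,e^{2\eta n/3}a(n)$$
digraphs. If $\Lambda(F)>10n/\rho$, we choose the ordering first, then $F$, and finally $D$. By (\ref{eq:F}), Lemma~\ref{le:length} and (\ref{eq:dag}), this accounts for at most
$$n!\,2^{\binom n2}\sum_{\Lambda>10n/\rho}e^{\eta n/3+y(n+5\Lambda)}e^{n-\rho\Lambda}\leq2^na(n)\,e^{2n}\sum_{\Lambda>10n/\rho}e^{-\rho\Lambda/2}\leq a(n)$$
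digraphs when $n$ is large. The sum of the two bounds is at most $e^{\eta n}a(n)$ for large $n$.
\end{proof}

To finish, we create short cycles by changing runs of consecutive vertices. Local changes of this kind were also used for the lower bound in \cite{KOTZ}.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Put $\ell=k+1$. Given an acyclic digraph $D$ on $[n]$, fix an ordering without backward edges, and take $\lfloor n/\ell\rfloor$ disjoint blocks of $\ell$ consecutive vertices. Choose $j$ of the blocks. In each chosen block, replace the induced digraph by the cycle that visits its vertices in order. Every edge not contained in a chosen block is still forward. So the result is an oriented graph whose only cycles are these $j$ copies of $C_\ell$, and it belongs to $\cO_k(n)$.

The resulting graph determines $j$ and the chosen blocks. It determines $D$ up to at most $3^{\binom\ell2j}$ possibilities. Hence
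$$|\cO_k(n)|\geq a(n)\sum_j\binom{\lfloor n/\ell\rfloor}j3^{-\binom\ell2j}=a(n)\left(1+3^{-\binom\ell2}\right)^{\lfloor n/\ell\rfloor}\geq e^{2\eta n}a(n)$$
for some $\eta=\eta(k)\in(0,1)$ and all large $n$. By Lemma~\ref{le:few}, there is $0<c\leq\eta$ such that the number of $G\in\cD_k(n)$ with $\beta(G)\leq cn$ is at most $e^{\eta n}a(n)\leq e^{-cn}|\cO_k(n)|$.
\end{proof}

\end{document}
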